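\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{para}[theorem]{}
\newtheorem*{earlier}{Earlier proofs}
\newtheorem*{borrowed}{Borrowed ideas}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sira}{\xrightarrow{\sim}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\RD}{\mathrm{R}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
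\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[A short proof of proper base change]{A short proof of proper
  base change for separated locally proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Schn\"urer and Soergel proved proper base change for separated
  locally proper maps of arbitrary topological spaces. We prove their
  theorem by a single gluing along a finite closed covering, without
  first extending sections from compact sets to neighborhoods. A
  covering of the same kind carries a partition of unity, from which
  derived proper base change, the projection formula and Verdier
  duality follow without c-soft sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a continuous map $f\colon Y\to X$, the sections with proper
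support form a subfunctor $f_{(!)}$ of the direct image of sheaves.
As in \cite{SS}, parentheses mark underived functors, and $f_!$ is the
right derived functor of $f_{(!)}$. For locally compact Hausdorff
spaces it is classical that both commute with base change, see
\cite{KS}. Schn\"urer and Soergel \cite[4.4, 5.10]{SS} showed that no
condition on the spaces is needed if $f$ is separated and locally
proper. Their main theorem, the underived statement, amounts to the
bijectivity of the restriction maps
\[
  (f_{(!)}\cF)_x\to\Gamma_!(f^{-1}(x);\cF).
\]

In this note we give a shorter proof of that theorem in \ref{t:bc}.
Injectivity is the one-line observation that a properly supported
section which vanishes on a fiber vanishes on all nearby fibers. The
same observation also gives surjectivity. We extend a section from the
fiber to each member of a finite closed covering separately, paying no
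attention to overlaps. The differences of these extensions vanish on
the fiber, hence on all nearby fibers, and there the extensions glue.

Coverings of the same kind give the acyclicity
criterion~\ref{p:acyclic}, and with it derived proper base
change~\ref{t:dbc}. To show that no work has been postponed, we also
deduce the other main results of \cite{SS}: the projection
formulas~\ref{t:pf} and \ref{t:dpf}, and Verdier duality~\ref{t:vd}.
Unbounded complexes are treated in \ref{t:unbounded}. No result of
\cite{SS} or of the sheaf theory of locally compact spaces is used.
The general facts we need are stated in section~\ref{s:reminders}.

\begin{earlier}
  The proof in \cite{SS} starts from the proposition that a section
  over a compact relatively Hausdorff subset extends to an open
  neighborhood \cite[10.1]{SS}. This in turn needs the local
  compactness of compact Hausdorff spaces, the separation of disjoint
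  compact subsets by open sets, and an inductive gluing. The
  neighborhood is then shrunk so that the extension is correct on the
  fiber, a proper neighborhood is built inside it, and the support is
  cleared from the boundary of the latter. The derived statement uses
  the extension proposition a second time, together with the theory of
  c-soft sheaves. Of all this we keep only the choice of finitely many
  proper neighborhoods and one gluing.

  An extension result of the same type underlies the standard proofs
  for locally compact spaces \cite[2.5.1, 2.5.2]{KS} and for separated
  proper maps \cite[Tags 09V3, 09V4]{Stacks}. So it is not avoided by
  reducing to proper maps with a fiberwise one-point compactification
  \cite{James}. Volpe \cite{Volpe} and Martini--Wolf \cite{MW} treat
  these two special cases, respectively, for much more general
  coefficients, by $\infty$-categorical methods.
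\end{earlier}

\begin{borrowed}
  The elementary observations \ref{stable}, \ref{l:cover} and
  \ref{l:vanish} occur in \cite{SS}, the last two inside the proof of
  the main theorem, which also ends by gluing with a zero section.
  Passing to a closed covering in order to control where local
  extensions disagree is a classical device, cf.\
  \cite[II.3.3.1]{Godement}. Our contribution is to make the zero
  section one of the local extensions and to remove all disagreements
  at once by shrinking the base. Partitions of unity with values $0$
  and $1$ appear in \cite[5.22]{Warner}, and \ref{p:acyclic} is a
  relative form of the acyclicity of fine sheaves
  \cite[II.3.7]{Godement}. Sections \ref{s:pf}--\ref{s:unbounded}
  follow the pattern of \cite{Verdier,Spaltenstein,KS,SS}, with
  \ref{p:acyclic} in place of c-softness.
\end{borrowed}

\section{Coverings by proper subsets}

\begin{para}
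  Let $f\colon Y\to X$ be continuous. We write $Y_x=f^{-1}(x)$. A
  subset $A\subset Y$ is \textbf{proper over} $U\subset X$ if $f$
  restricts to a proper map $A\to U$, see \ref{r:proper}. When a point
  $x\in X$ is fixed, \textbf{shrinking $X$} means replacing $X$ by an
  open neighborhood $U$ of $x$ and $Y$ by $f^{-1}(U)$, and restricting
  all subsets and sections accordingly. This changes neither $Y_x$ nor
  stalks at $x$, and subsets proper over $X$ remain so.
\end{para}

\begin{definition}
  A continuous map $f\colon Y\to X$ is \textbf{separated} if the
  diagonal is closed in $Y\times_XY$. It is \textbf{locally proper}
  \cite[2.3]{SS} if each $y\in Y$ has arbitrarily small neighborhoods
  that are proper over some neighborhood of $f(y)$.
\end{definition}

\begin{para}\label{stable}
  Both properties pass from $f$ to its base change
  $g\colon Z\times_XY\to Z$ along a continuous map $p\colon Z\to X$.
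  Indeed, the diagonal of $g$ is the preimage of the diagonal of $f$.
  If $A$ is proper over $U$ and $N\subset Z$ is open, then
  $N\times_XA$ is proper over $N\cap p^{-1}(U)$, and sets of this form
  provide the required small neighborhoods.
\end{para}

\begin{lemma}\label{l:cover}
  Let $f\colon Y\to X$ be separated and locally proper, and let
  $\mathcal V$ be a family of open subsets of $Y$ covering a compact
  set $K\subset Y_x$. After shrinking $X$ there are closed subsets
  $A_1,\dots,A_n$ of $Y$ whose interiors cover $K$, each proper over
  $X$ and contained in a member of $\mathcal V$.
\end{lemma}

\begin{proof}
  Each point of $K$ has a neighborhood that lies in a member of
  $\mathcal V$ and is proper over a neighborhood of $x$. Choose
  finitely many of them, $A_1,\dots,A_n$, whose interiors cover $K$,
  and shrink $X$ so that all are proper over $X$. The projection
  $A_i\times_XY\to Y$ is then a closed map. Since $f$ is separated,
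  $\{(a,a)\mid a\in A_i\}$ is closed in its source, so the image $A_i$
  is closed in $Y$.
\end{proof}

\section{Sections with proper support}

\begin{para}
  Sheaves are sheaves of abelian groups. Their category on $Y$ is
  $\Sh(Y)$, with derived category $D(Y)$ and bounded below derived
  category $D^+(Y)$. Inverse and direct image are $f^{(*)}$ and
  $f_{(*)}$, and $f^*$ is the derived inverse image. Sections over
  arbitrary subsets are understood as in \ref{r:sections}.
\end{para}

\begin{definition}
  For continuous $f\colon Y\to X$ and $\cF\in\Sh(Y)$, the
  \textbf{proper direct image} $f_{(!)}\cF\subset f_{(*)}\cF$ is the
  subsheaf whose sections over an open set $U$ are the
  $t\in\cF(f^{-1}(U))$ with $\supp t$ proper over $U$. The functor
  $f_{(!)}$ is left exact. If $X$ is a point, it is the functor
  $\Gamma_!$ of sections with compact support.
\end{definition}

\begin{lemma}\label{l:vanish}
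  Let $A\subset Y$ be proper over $X$. If $t\in\cF(A)$ vanishes on
  $A\cap Y_x$, then $t=0$ after shrinking $X$.
\end{lemma}

\begin{proof}
  The set $f(\supp t)$ is closed and misses $x$. Pass to its
  complement.
\end{proof}

\section{Proper base change}

\begin{para}\label{square}
  Consider a cartesian square of topological spaces
  \[
    \xymatrix{
      W \ar[r]^{q}\ar[d]_{g} & Y\ar[d]^{f}\\
      Z \ar[r]^{p} & X.
    }
  \]
  The pullback along $q$ of a section $t$ has support
  $q^{-1}(\supp t)$, and properness is stable under base change. So
  pulling back sections defines a morphism
  $f_{(!)}\to p_{(*)}g_{(!)}q^{(*)}$. Its adjoint is the base change
  morphism
  \[
    \beta\colon p^{(*)}f_{(!)}\to g_{(!)}q^{(*)}.
  \]
  For $Z=\{x\}$ this is the restriction map
  $\rho_x\colon(f_{(!)}\cF)_x\to\Gamma_!(Y_x;\cF)$.
\end{para}

\begin{theorem}[\textbf{Proper base change}]\label{t:bc}
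  If $f$ is separated and locally proper in \ref{square}, then $\beta$
  is an isomorphism of functors $\Sh(Y)\to\Sh(Z)$.
\end{theorem}

\begin{proof}
  Let $\cF\in\Sh(Y)$, $z\in Z$ and $x=p(z)$. The map $q$ identifies
  $W_z$ with $Y_x$, and $\rho_x=\rho_z\circ\beta_z$, where $\rho_z$ is
  the restriction map for $g$ and $q^{(*)}\cF$. By \ref{stable} it
  therefore suffices to show that $\rho_x$ is bijective for every
  separated locally proper map.

  Injectivity: After shrinking $X$, an element of the kernel is
  represented by some $t\in\cF(Y)$ with support proper over $X$. Apply
  \ref{l:vanish} to $A=\supp t$.

  Surjectivity: Let $s\in\Gamma_!(Y_x;\cF)$. Near each point of $Y_x$
  it is the restriction of a section over an open subset of $Y$. So
  after shrinking $X$, Lemma~\ref{l:cover} gives closed sets
  $A_1,\dots,A_n\subset Y$, proper over $X$, whose interiors cover
  $\supp s$, and sections $t_i\in\cF(A_i)$ that agree with $s$ on
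  $A_i\cap Y_x$. Put
  \[
    A_0=Y\setminus(A_1^\circ\cup\dots\cup A_n^\circ),
    \qquad t_0=0\in\cF(A_0).
  \]
  Then $A_0,\dots,A_n$ is a closed covering of $Y$, and $t_0$ also
  agrees with $s$ on $A_0\cap Y_x$. For $0\le i<j\le n$ the set
  $A_i\cap A_j$ is closed in $A_j$, hence proper over $X$, and
  $t_i-t_j\in\cF(A_i\cap A_j)$ vanishes on $A_i\cap A_j\cap Y_x$. By
  \ref{l:vanish} these finitely many differences are zero after
  shrinking $X$. The $t_i$ now glue to a section $t\in\cF(Y)$ that
  extends $s$. Its support is a closed subset of
  $A_1\cup\dots\cup A_n$, hence proper over $X$.
\end{proof}

\section{Derived proper base change}

\begin{para}\label{ring}
  From now on $f\colon Y\to X$ is separated and locally proper. Let
  $\cR$ be the sheaf of rings on $Y$ whose sections over an open set
  $V$ are all functions $V\to\DZ$, continuous or not. Its stalks are
  torsion-free, so it is flat. With $\cQ=\cR/\DZ_Y$ we have an exact
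  sequence
  \[
    0\to\DZ_Y\to\cR\to\cQ\to0,
  \]
  which is split on the stalk at any $y$ by evaluation at $y$. Hence
  $\cQ$ is flat, and every sheaf $\cF$ embeds into $\cR\otimes\cF$. In
  particular, every injective sheaf is a direct summand, in $\Sh(Y)$,
  of an $\cR$-module.
\end{para}

\begin{lemma}\label{l:exact}
  For each $x\in X$ the functor $\Gamma_!$ is exact on modules over
  $\cR|_{Y_x}$.
\end{lemma}

\begin{proof}
  Let $\cM\to\cN$ be an epimorphism of such modules and
  $s\in\Gamma_!\cN$. Locally $s$ lifts to $\cM$. So after shrinking
  $X$, Lemma~\ref{l:cover} gives closed sets $A_1,\dots,A_n\subset Y$,
  proper over $X$, whose interiors cover $\supp s$, and lifts $t_i$ of
  $s$ over open neighborhoods of $A_i\cap Y_x$ in $Y_x$. Let
  $e_i\in\cR(Y)$ be the characteristic function of
  $A_i\setminus\bigcup_{j<i}A_j$. Its germs vanish outside the closed
  set $A_i$, and $A_i\cap Y_x$ is compact. Thus $e_it_i$ extends by
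  zero to an element of $\Gamma_!\cM$ with image $e_is$. Since
  $\sum e_i=1$ on a neighborhood of $\supp s$ in $Y$, the sum
  $\sum e_it_i$ lifts $s$.
\end{proof}

\begin{proposition}[\textbf{Acyclicity of modules}]\label{p:acyclic}
  In the square \ref{square}, every module over $\cS=q^{(*)}\cR$ is
  $g_{(!)}$-acyclic. In particular, every $\cR$-module is
  $f_{(!)}$-acyclic.
\end{proposition}

\begin{proof}
  As $\cS$ is flat, the forgetful functor from $\cS$-modules to
  sheaves has the exact left adjoint $\cS\otimes-$, so it preserves
  injectives. We may therefore compute $\RD^kg_{(!)}$ of an
  $\cS$-module with a resolution by injective $\cS$-modules. But
  $g_{(!)}$ is exact on $\cS$-modules: by \ref{t:bc} its stalk at $z$
  is $\Gamma_!$ of the restriction to $W_z=Y_{p(z)}$, and
  \ref{l:exact} applies.
\end{proof}

\begin{theorem}[\textbf{Derived proper base change}]\label{t:dbc}
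  In the square \ref{square} with $f$ separated and locally proper,
  the canonical morphisms
  \[
    p^*f_!\longleftarrow\RD(p^{(*)}f_{(!)})
    \xrightarrow{\ \RD\beta\ }\RD(g_{(!)}q^{(*)})
    \longrightarrow g_!q^*
  \]
  of triangulated functors $D^+(Y)\to D^+(Z)$ are isomorphisms.
\end{theorem}

\begin{proof}
  The first is an isomorphism because $p^{(*)}$ is exact, and the
  second by \ref{t:bc}. For the third it suffices by \ref{r:derived}
  that $q^{(*)}\cI$ be $g_{(!)}$-acyclic for each injective sheaf
  $\cI$. By \ref{ring} it is a direct summand of a
  $q^{(*)}\cR$-module, so this follows from \ref{p:acyclic}.
\end{proof}

\section{Projection formula}\label{s:pf}

\begin{para}\label{sums}
  A section of a direct sum of sheaves has locally only finitely many
  nonzero components. If its support is compact, it has only finitely
  many altogether, each with compact support. So $\Gamma_!$ preserves
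  direct sums, and by \ref{t:bc} so does $f_{(!)}$.
\end{para}

\begin{theorem}[\textbf{Projection formula}]\label{t:pf}
  Let $f$ be separated and locally proper, $\cF\in\Sh(Y)$ and
  $\cG\in\Sh(X)$. The morphism
  \[
    (f_{(!)}\cF)\otimes\cG\to f_{(!)}(\cF\otimes f^{(*)}\cG),
    \qquad s\otimes t\mapsto s\otimes f^{(*)}t,
  \]
  is an isomorphism if $\cF$ is injective or $\cG$ is flat.
\end{theorem}

\begin{proof}
  By \ref{t:bc} its stalk at $x$ is the natural map
  \[
    \Gamma_!(Y_x;\cF)\otimes B\to\Gamma_!(Y_x;\cF\otimes B)
  \]
  for the abelian group $B=\cG_x$. If $\cF$ is an $\cR$-module, both
  sides are right exact in $B$ by \ref{l:exact} and preserve direct
  sums by \ref{sums}. The map is bijective for $B=\DZ$, hence for all
  $B$. Passing to direct summands settles the case of injective $\cF$.
  If $\cG$ is flat, both sides are left exact in $\cF$, and $\cF$ is
  the kernel of a morphism of injective sheaves.
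\end{proof}

\begin{theorem}[\textbf{Derived projection formula}]\label{t:dpf}
  Let $f$ be separated and locally proper. For $\cF\in D^+(Y)$ and
  $\cG\in D^+(X)$ the morphism of \ref{t:pf} induces a natural
  isomorphism
  \[
    (f_!\cF)\Lotimes\cG\sira f_!(\cF\Lotimes f^*\cG).
  \]
\end{theorem}

\begin{proof}
  Represent $\cF$ by a complex of injective sheaves and $\cG$ by a
  complex of flat sheaves as in \ref{r:derived}. By \ref{t:pf} and
  \ref{sums} we have an isomorphism of complexes
  $(f_{(!)}\cF)\otimes\cG\sira f_{(!)}(\cF\otimes f^{(*)}\cG)$. Its
  source computes the left hand side. Its target computes the right
  hand side by \ref{p:acyclic}, because the components of
  $\cF\otimes f^{(*)}\cG$ are direct summands of $\cR$-modules.
\end{proof}

\section{Verdier duality}

\begin{theorem}[\textbf{Verdier duality}]\label{t:vd}
  If $f$ is separated and locally proper and $f_{(!)}$ has
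  cohomological dimension at most $d<\infty$, then
  $f_!\colon D^+(Y)\to D^+(X)$ admits a right adjoint $f^!$.
\end{theorem}

\begin{proof}
  Tensor the sequence in \ref{ring} with $\cQ^{\otimes i}$ for
  $0\le i<d$ and splice. This gives a stalkwise split resolution
  $\DZ_Y\to\cK$ by flat sheaves in degrees $0,\dots,d$, with
  \[
    \cK^i=\cR\otimes\cQ^{\otimes i}\quad(0\le i<d),
    \qquad\cK^d=\cQ^{\otimes d}.
  \]
  So $\cF\to\cF\otimes\cK$ is a quasi-isomorphism for every complex
  $\cF$. If $\cF$ is a sheaf, all $\cF\otimes\cK^i$ are
  $f_{(!)}$-acyclic. For $i<d$ this is \ref{p:acyclic}, and then
  dimension shifting gives
  \[
    \RD^kf_{(!)}(\cF\otimes\cK^d)\cong\RD^{k+d}f_{(!)}\cF=0
    \qquad(k>0).
  \]
  Consequently the functor $L=f_{(!)}(-\otimes\cK)$ on complexes
  computes $f_!$, and the functors $L^i=f_{(!)}(-\otimes\cK^i)$ on
  sheaves are exact. They preserve direct sums by \ref{sums}, so they
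  have right adjoints $T_i$ by \ref{r:adjoint}.

  The differentials $L^i\to L^{i+1}$ induce morphisms
  $T_{i+1}\to T_i$. For a complex $\cI$ on $X$ let $T\cI$ be the total
  complex with $T_i\cI^j$ in degree $j-i$. Only finitely many $i$
  occur, so $T$ is right adjoint to $L$ on the homotopy categories
  $K(X)$ and $K(Y)$, and $L$ preserves exact complexes. Hence $T$
  preserves h-injective complexes. For h-injective $\cI$ we get
  \begin{align*}
    \Hom_{D(X)}(L\cF,\cI)&=\Hom_{K(X)}(L\cF,\cI)\\
    &\cong\Hom_{K(Y)}(\cF,T\cI)=\Hom_{D(Y)}(\cF,T\cI),
  \end{align*}
  naturally in $\cF$ and $\cI$. Put $f^!\cI=T\cI$, which is bounded
  below if $\cI$ is.
\end{proof}

\section{Unbounded derived categories}\label{s:unbounded}

\begin{theorem}\label{t:unbounded}
  Suppose that $f$ is separated and locally proper and that $f_{(!)}$
  has cohomological dimension at most $d<\infty$. Then the same is
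  true of every base change $g$ of $f$, and \ref{t:dbc}, \ref{t:dpf}
  and \ref{t:vd} hold with $D$ in place of $D^+$.
\end{theorem}

\begin{proof}
  By \ref{t:dbc} we have
  $(\RD^kf_{(!)}\cF)_x\cong\RD^k\Gamma_!(\cF|_{Y_x})$ for every sheaf
  $\cF$. Every sheaf on $Y_x$ is the restriction of a sheaf on $Y$,
  namely of its direct image. So the bound $d$ holds for $f_{(!)}$ if
  and only if it holds for $\Gamma_!$ on each fiber of $f$. The same
  applies to $g$, whose fibers are fibers of $f$. This proves the
  first claim.

  In the three proofs, boundedness was needed only to compute $f_!$
  and $g_!$ with complexes of acyclic sheaves. By
  \ref{r:derived}\ref{i:acyclic}, finite cohomological dimension
  allows this too.
\end{proof}

\section{Reminders from topology and sheaf theory}\label{s:reminders}

The proof of \ref{t:bc} uses only \ref{r:proper} and
\ref{r:sections}.

\begin{para}\label{r:proper}
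  A continuous map is \textbf{proper} if all its base changes are
  closed maps. This is equivalent to the definition by products used
  in \cite{SS}. A space is proper over a point if and only if it is
  compact, where compactness does not include the Hausdorff axiom. See
  \cite[I, \S10]{Bourbaki} and \cite[Tag 005M]{Stacks}. It is
  immediate from the definition that properness is stable under base
  change and local on the target, and that a closed subset of a finite
  union of subsets proper over $X$ is proper over $X$.
\end{para}

\begin{para}\label{r:sections}
  For $\cF\in\Sh(Y)$ and any subset $A\subset Y$, the group
  $\cF(A)=\Gamma(A;\cF|_A)$ consists of the continuous sections over
  $A$ of the \'etale space of $\cF$, see \cite[II.1]{Godement}. The
  \'etale space maps to $Y$ by a local homeomorphism. So each
  $t\in\cF(A)$ is, near any point of $A$, the restriction of a section
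  over an open subset of $Y$, and
  $\supp t=\{y\in A\mid t(y)\neq0\}$ is closed in $A$. Like all
  continuous maps, sections that agree on overlaps glue along a finite
  closed covering.
\end{para}

\begin{para}\label{r:derived}
  We compute derived functors by the following rules.
  \begin{enumerate}
  \item Every object of $D(Y)$ is represented by an h-injective
    complex of injective sheaves \cite[Tag 079P]{Stacks}, and by a
    complex of flat sheaves \cite[\S5]{Spaltenstein}. Since $\DZ$ has
    global dimension one, any complex of flat sheaves computes
    $\Lotimes$. For objects of $D^+(Y)$ both representatives can be
    taken bounded below, and we take them so.
  \item\label{i:acyclic} Let $F\colon\Sh(Y)\to\Sh(X)$ be left exact
    and $C$ a complex of $F$-acyclic sheaves. Then
    $F(C)\to\RD F(C)$ is an isomorphism if $C$ is bounded below or $F$
    has finite cohomological dimension
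    \cite[Tags 015E, 07K7]{Stacks}.
  \end{enumerate}
\end{para}

\begin{para}\label{r:adjoint}
  A functor between Grothendieck categories that preserves colimits
  has a right adjoint \cite[8.3.27]{KS-cat}. This applies to every
  exact functor $\Sh(Y)\to\Sh(X)$ that preserves direct sums.
\end{para}

\end{document}
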